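\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\bpr}{\noindent{\bf Proof\hspace{1em}}}
\newcommand{\epr}{\hfill\rule{3mm}{3mm}\par\medskip}

\begin{document}

\title{A short proof of the non-3-colourability of random graphs.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We give an elementary proof, checkable by hand, that 3-colourability is exponentially unlikely for a random graph with $n$ vertices and $cn(1+o(1))$ edges whenever $c\geq 2.4$. This contains the theorem of Dubois and Mandler, which requires $c\geq 2.4682$.

\section{Introduction}

How many edges can a random graph on $n$ vertices carry before it ceases to be 3-colourable? The question goes back to Erd\H{o}s and R\'enyi \cite{ER}, and the conjectured answer is $(c_3+o(1))n$ for some constant $c_3$. Achlioptas and Friedgut \cite{AF} proved that the transition is sharp, but as far as we know the convergence of its location is still open (see \cite{Zak}). We use $c_3$ only as a shorthand for stating bounds. From below, the analysis of a colouring algorithm gives $c_3\geq2.015$ \cite{AMoo}. Non-rigorous calculations from statistical physics predict $c_3\approx2.344$ \cite{ZK}.

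The early upper bounds came from the first-moment method. Counting all colourings gives $2.71$. Counting only the locally extremal, or `rigid', ones gave $2.522$ \cite{AMol}, and then $2.495$ \cite{KKS,FM}. Dubois and Mandler \cite{DM} reached $2.468155$ by also discarding graphs with atypical degree sequences. Their argument involves an enumeration by degree and colour type, an optimization in many variables, and the numerical solution of a nonlinear system. Ayre, Coja-Oghlan and Greenhill \cite{ACG} later obtained $2.3485$, the best bound known to us, by the interpolation method of spin glass theory \cite{Gue,FL,PT}. They pass to the Potts model at positive temperature, prove concentration of its free energy, and bound the latter by interpolating with Poisson--Dirichlet weights.

This paper proves $c_3\leq2.4$, and hence the theorem of \cite{DM}, by a much shorter route. We compare a random edge with a random \emph{ban}, which forbids one colour at one vertex. Completing a square shows that a ban can be traded for an edge at a fixed cost. After all the bans have been traded, the probability that a random graph is colourable is bounded in terms of the probability that bans alone can be satisfied. Bans at different vertices do not interact, so that probability is explicit. We need no count of colourings, no concentration inequality and no optimization.

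The argument is a form of interpolation, and its ingredients have a history. Trading forbidden colours for random edges appears, for boundedly many constraints, in \cite{AF}. Bayati, Gamarnik and Tetali \cite{BGT} interpolate directly on the probability of satisfiability, using frozen variables, in order to compare systems of different sizes. A similar replacement of short clauses by longer ones is used in the recent proofs of the satisfiability conjecture \cite{Car,OAI} (see also \cite{Gam}). Comparison with constraints on single variables is the basis of \cite{FL,PT}, and of the explicit zero-temperature bounds of Achlioptas and Menchaca-Mendez \cite{AMM}. The closest work is \cite{ACG}, whose numerical bound comes from the expected \emph{logarithm} of the probability that random bans leave a colour available at a vertex. What we add is the observation that a linear inequality between the probabilities themselves (Lemma \ref{trade}) is enough. It gives a weaker constant than \cite{ACG}, but it can be iterated with no error term. No result from these papers is used below.

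We first introduce the bans and prove the inequality. We then iterate it to get a bound valid for all $n$ and $m$, take the exponential rate of this bound, and check that the rate is negative at $c=2.4$.

\section{A larger space of random constraints.}

Let $V=\{1,\dots,n\}$. A \emph{colouring} is any map $\sigma:V\to\{1,2,3\}$. We consider two kinds of random constraint on $\sigma$:
\begin{itemize}
\item a \emph{random edge} is a uniform pair $(u,v)\in V\times V$, and requires $\sigma(u)\neq\sigma(v)$;
\item a \emph{random ban} is a uniform pair $(v,a)\in V\times\{1,2,3\}$, and requires $\sigma(v)\neq a$.
\end{itemize}
Let $P(i,j)$ be the probability that some colouring satisfies $i$ random edges and $j$ random bans, all drawn independently. Thus $P(m,0)$ is the probability of 3-colourability in the model of \cite{DM}, where loops and repeated edges may occur. We return to simple graphs in Section \ref{asy}.

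\begin{lem}\label{trade}
For all $i,j\geq0$,
\[
P(i,j+1)\;\geq\;\frac23\,P(i+1,j)+\frac5{24}\,P(i,j).
\]
\end{lem}

\bpr
Condition on the first $i$ edges and the first $j$ bans, and let $S$ be the set of colourings satisfying them. It suffices to prove the inequality for the three conditional probabilities. If $S$ is empty, all three are $0$.

Otherwise, say that a vertex $v$ is \emph{frozen to} $a$ if $\sigma(v)=a$ for every $\sigma\in S$, and let $x_a$ be the proportion of such vertices. A further ban $(v,a)$ eliminates all of $S$ exactly when $v$ is frozen to $a$, which has probability $\frac13\sum_a x_a$. A further edge eliminates all of $S$ whenever its two ends are frozen to the same colour, which has probability $\sum_a x_a^2$. The conditional versions of $P(i,j+1)$, $P(i+1,j)$ and $P(i,j)$ are therefore equal to $1-\frac13\sum_a x_a$, at most $1-\sum_a x_a^2$, and equal to $1$, respectively. Finally,
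\[
\Bigl(1-\frac13\sum_{a=1}^3x_a\Bigr)-\frac23\Bigl(1-\sum_{a=1}^3x_a^2\Bigr)-\frac5{24}
\;=\;\frac23\sum_{a=1}^3\Bigl(x_a-\frac14\Bigr)^2\;\geq\;0 .
\]
\epr

\section{Combinatorial analysis of the probability.}

We now trade all the bans, starting from a Poisson number of them. Put
\[
K=3e^{3}-3e^{3/2}+1 .
\]

\begin{prop}\label{bound}
For all $n\geq1$ and $m\geq0$,
\[
P(m,0)\;\leq\;\frac{m!}{(3n)^m}\,\bigl(Ke^{-15/16}\bigr)^n .
\]
\end{prop}

\bpr
By induction on $N$, Lemma \ref{trade} and Pascal's rule give, for all $i,N\geq0$,
\[
P(i,N)\;\geq\;\sum_{\ell=0}^{N}\binom N\ell\Bigl(\frac23\Bigr)^{\ell}\Bigl(\frac5{24}\Bigr)^{N-\ell}P(i+\ell,0).
\]
Take $i=0$ and keep only the term $\ell=m$. For $N\geq m$ this leaves
\begin{equation}\label{one}
P(0,N)\;\geq\;\binom Nm\Bigl(\frac23\Bigr)^{m}\Bigl(\frac5{24}\Bigr)^{N-m}P(m,0).
\end{equation}

Now draw no edges, and a Poisson number of bans with mean $9n/2$. The $3n$ pairs $(v,a)$ are then drawn independent Poisson numbers of times, each with mean $3/2$. The bans can be satisfied exactly when no vertex has all three colours banned, so
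\[
\sum_{N\geq0}e^{-9n/2}\,\frac{(9n/2)^N}{N!}\,P(0,N)
=\Bigl(1-\bigl(1-e^{-3/2}\bigr)^3\Bigr)^n=e^{-9n/2}K^n .
\]
Cancel $e^{-9n/2}$, drop the terms with $N<m$, and insert (\ref{one}). Since $\frac92\cdot\frac23=3$ and $\frac92\cdot\frac5{24}=\frac{15}{16}$, we get
\[
K^n\;\geq\;P(m,0)\,\frac{(3n)^m}{m!}\sum_{N\geq m}\frac{(15n/16)^{N-m}}{(N-m)!}
\;=\;P(m,0)\,\frac{(3n)^m}{m!}\,e^{15n/16}.
\]
\epr

\section{Asymptotics.}\label{asy}

Let $m=cn(1+o(1))$ with $0<c<3$. As $m!=(m/e)^me^{o(n)}$, Proposition \ref{bound} yields
\begin{equation}\label{rate}
P(m,0)\leq e^{F(c)n+o(n)},\qquad\text{where}\quad
F(c)=\log K-\frac{15}{16}-c\Bigl(1+\log\frac3c\Bigr).
\end{equation}

The same estimate holds for the uniform simple graph $G(n,m)$. Indeed, for large $n$ the probability that $m$ random edges form a simple graph is
\[
\prod_{i=0}^{m-1}\Bigl(1-\frac{n+2i}{n^2}\Bigr)\;\geq\;\Bigl(1-\frac7n\Bigr)^{3n},
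\]
which is bounded away from $0$. Conditionally on this event, the graph is distributed as $G(n,m)$. Hence $G(n,m)$ is 3-colourable with probability $O(P(m,0))$.

\section{The numerical calculations.}

It remains to evaluate $F$ at a single point.

\begin{thm}
Let $c\geq2.4$ and $m=cn(1+o(1))$. For all large $n$, a random graph with $n$ vertices and $m$ edges is 3-colourable with probability at most $e^{-n/1000}$. This holds both for $m$ independent random edges and for the uniform simple graph $G(n,m)$.
\end{thm}

\bpr
In either model the probability of 3-colourability is non-increasing in $m$, so we may assume that $c=2.4$. From $e^{3/2}<4.482$ we have
\[
K<3\times4.482\times3.482+1<48 .
\]
Also $\log2<0.6932$ and $\log3<1.0987$, so that $\log K<3.8715$, while $\log(3/2.4)=\log(5/4)>0.223$. Therefore
\[
F(2.4)<3.8715-0.9375-2.4\times1.223=-0.0012 ,
\]
and the theorem follows from (\ref{rate}) and its counterpart for $G(n,m)$.
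\epr

In particular, such a graph is almost surely not 3-colourable for every $c\geq2.468155$, which is the theorem of Dubois and Mandler.

\end{document}
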